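\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Rb}{\overline{R}}

\begin{document}
\title{Orders of Weyl groups in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$ we determine the primes that divide
the number of components of some Weyl group $N_G(H)/H$. These are
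precisely the primes that must be inverted to obtain all the rational
idempotents of the Burnside ring. For every unitary group $U(n)$ we
also find the best constant in tom Dieck's finiteness theorem: it is
$n!$ once $n\geq 13$.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{Introduction}
If $H$ is a closed subgroup of a compact Lie group $G$, its Weyl group
$W_G(H)=N_G(H)/H$ has a finite number $w_G(H)$ of components. There are
usually infinitely many conjugacy classes of subgroups, but tom Dieck
\cite{tDfinite} proved in 1977 that $w_G(H)$ is bounded by a constant
depending only on $G$. The least common multiple of the numbers
$w_G(H)$ is called the {\em order} of $G$. It is the usual order when
$G$ is finite, and it plays the same part in equivariant stable
homotopy theory, where it controls the denominators of the idempotents
used to split $G$-spectra \cite[Chapter V]{LMS}.

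The finiteness theorem is qualitative, and it leaves two questions.
Which primes divide the order of $G$? What is the best constant? In very
low rank one can list the subgroups: for $SO(3)$ the primes are 2 and 3
and the constant is 6. This method is not available in general, since
every finite group embeds in a unitary group.

We answer the first question for all compact Lie groups, and the second
for all unitary groups.

\subsection{The primes}
Write $\varpi(G)$ for the set of primes dividing $w_G(H)$ for some
closed subgroup $H$.

\begin{thm}
\label{thm:primes}
Let $G$ be a compact Lie group. A prime $p$ lies in $\varpi(G)$ if and
only if it divides $|\pi_0(G)|$ or is listed below for some simple ideal
of the Lie algebra of $G$.
$$\begin{array}{l|l}
\mathfrak{su}(n)& p\leq n,\ \mbox{and } p=n+1 \mbox{ if this is a Fermat prime}\\
\mathfrak{so}(n)& p\leq n\\
\mathfrak{sp}(n)& p=2,\ p\leq n,\ \mbox{and the Fermat primes } p\leq 2n+1\\
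\fg_2& 2,\,3,\,7\\
\mathfrak{f}_4,\ \mathfrak{e}_6& 2,\,3,\,5,\,7,\,13\\
\mathfrak{e}_7& 2,\,3,\,5,\,7,\,11,\,13\\
\mathfrak{e}_8& 2,\,3,\,5,\,7,\,11,\,13,\,31
\end{array}$$
In particular, if $G$ is connected and simple with Coxeter number $h$,
every prime in $\varpi(G)$ is at most $h+1$.
\end{thm}

Let $A(G)$ be the Burnside ring, let $\Phi G$ be the Stone space of
conjugacy classes of subgroups with finite Weyl group, and write
$C(\Phi G,k)$ for the ring of locally constant $k$-valued functions.

\begin{cor}
\label{cor:burnside}
The following conditions on a prime $p$ are equivalent
\begin{itemize}
\item $p$ is not one of the primes described in Theorem \ref{thm:primes}
\item the marks give an isomorphism $A(G)_{(p)}\cong C(\Phi G,\Z_{(p)})$
\item every idempotent of $A(G)\otimes\Q$ lies in $A(G)_{(p)}$.
\end{itemize}
\end{cor}

Since $A(G)=[S^0,S^0]^G$, this identifies the primes at which all the
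idempotent splittings of rational $G$-spectra are already present
$p$-locally.

\subsection{The best constant}
Define $b(n)$ by the table
$$\begin{array}{c|r||c|r}
n&b(n)&n&b(n)\\ \hline
2&6&7&17280\\
3&24&8&1451520\\
4&720&9&1451520\\
5&720&10&8709120\\
6&4320&12&2239488000
\end{array}$$
and by $b(n)=n!$ for all other $n\geq 0$.

\begin{thm}
\label{thm:bound}
For every $n\geq 1$, the maximum of $w_{U(n)}(H)$ over the closed
subgroups $H$ of $U(n)$ is $b(n)$.

Equivalently, if $\chi$ is a faithful complex character of degree $n$ of
a compact Lie group $H$, the stabilizer of $\chi$ in $\Out(H)$ has
order at most $b(n)$. The bound is attained for every $n$, even with $H$
finite.
\end{thm}

We do not determine the power to which each prime divides the order of
$G$ (see Example \ref{eg:power}), nor the best constant for the other
series of groups.

\subsection{Strategy}
The argument has three parts.

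In Part 1 we replace a subgroup by a finite one. After passing to the
stabilizer of a Weyl chamber, we have a group whose identity component
is a torus. This is a limit of finite subgroups, and one that is close
enough to the limit retains what we need to know about the Weyl group.

In Part 2 we consider a prime $p$ that does not occur for the maximal
torus. We show that it can only occur through a $p$-element acting on a
finite group of order prime to $p$. In a minimal example this element
permutes the pieces of a grading of a simple Lie algebra without fixing
any of them, and counting dimensions gives $p=h+1$ for that Lie algebra.

In Part 3 we treat the irreducible constituents of $\C^n$ one at a time.
The Weyl group of a subdirect product is not controlled by the Weyl
groups of the factors, so we prove a stronger statement, bounding every
section on which an irreducible group acts trivially. The advantage is
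that such a section can be estimated using a single well chosen element.

\subsection{Relationship to other work}
The finiteness theorem is proved in \cite{tDfinite}; see also
\cite[Chapter 5]{tDbook}. We know of no earlier determination of
$\varpi(G)$, or of the best constant, beyond groups small enough for
their subgroups to be listed.

The closest results concern finite linear groups. Collins
\cite{CollinsJordan} found the best constant in Jordan's theorem, which
is $(n+1)!$ for $n\geq 71$. This does not itself bound Weyl groups,
since the abelian normal subgroup may contribute to them, but we use his
bound for primitive groups \cite{CollinsPrim} and the same passage from
primitive groups to wreath products. For permutation groups, the index
of a group in its normalizer was studied by Guralnick, Mar\'oti and
Pyber \cite{GMP}.

The Fermat primes in Theorem \ref{thm:primes} are the ones in It\^o's
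theorem on solvable linear groups \cite{Ito}, which contains the case of
Proposition \ref{prop:minimal} for $U(n)$. The exceptional examples at
the primes 7, 13 and 31 are Alekseevskii's Jordan subgroups \cite{Al}.

Both theorems depend on the classification of finite simple groups. It
enters only through three quoted results: the $Z_p^*$ theorem (Theorem
\ref{thm:Zstar}), Collins's bound (Theorem \ref{thm:collins}), and the
fact that every finite simple group is generated by two elements
\cite{AG}.

\subsection{Conventions}
Subgroups are closed, $H_e$ is the identity component of $H$, and
$C_G(H)$ is its centralizer. We write $T$ for a maximal torus of $G$ and
$W=N_G(T)/T$, even when $G$ is disconnected. Thus $|W|$ is $|\pi_0(G)|$
times the order of the Weyl group of the root system.

A $p$-element is an element of finite $p$-power order. A $p'$-group is a
finite group of order prime to $p$, and $O_{p'}(F)$ is the largest normal
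$p'$-subgroup of a finite group $F$. Fermat primes are the primes
$2^k+1$ with $k\geq 1$.

\subsection{Contents}
Part 1 consists of Section \ref{sec:components}, on component groups
and the Burnside ring, and Section \ref{sec:models}, which constructs
the finite subgroups.

In Part 2, Section \ref{sec:coprime} gives a criterion for a prime to
lie in $\varpi(G)$, and Section \ref{sec:active} applies it to prove
Theorem \ref{thm:primes}.

In Part 3, Section \ref{sec:numbers} collects numerical inequalities and
Section \ref{sec:sections} proves the upper bound in Theorem
\ref{thm:bound}. Section \ref{sec:examples} gives the subgroups that
attain it, along with some other examples.

\part{From closed subgroups to finite subgroups}

\section{Component groups}
\label{sec:components}
Everything in this section is standard.

\subsection{Weyl groups and automorphisms}
For a subgroup $H$ of $G$ we put $H^+=H\cdot C_G(H)_e$.

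\begin{lemma}
\label{lem:pi0}
We have $\pi_0W_G(H)=N_G(H)/H^+$. Consequently
\begin{enumerate}
\item[(i)] $W_G(H)$ is finite if and only if $C_G(H)_e\subseteq H$
\item[(ii)] $W_G(H^+)$ is finite, and has $\pi_0W_G(H)$ as a subgroup
\item[(iii)] $\pi_0W_G(H)$ maps onto the image of $N_G(H)$ in $\Out(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $H$ is trivial on $N_G(H)/H$. An $H$-invariant complement
to $\fh$ in the Lie algebra of $N_G(H)$ is therefore fixed by $H$, so
that $N_G(H)_e=H_e\cdot C_G(H)_e$. This gives the first statement, and
with it (i) and (iii). For (ii), note that $N_G(H)$ normalizes $H^+$ and
that $C_G(H^+)_e\subseteq C_G(H)_e\subseteq H^+$.
\end{proof}

\begin{lemma}
\label{lem:out}
If $H\subseteq U(n)$ has character $\chi$, then $\pi_0W_{U(n)}(H)$ is
the stabilizer $\Out(H)_\chi$ of $\chi$ in $\Out(H)$.
\end{lemma}

\begin{proof}
The centralizer of $H$ is a product of unitary groups and hence
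connected, so the map in Lemma \ref{lem:pi0} (iii) is injective. Two
unitary representations are conjugate exactly when they have the same
character, which identifies the image.
\end{proof}

\subsection{The Burnside ring}
The marks give an injection $\phi:A(G)\to C(\Phi G,\Z)$. The orbits $G/H$
with $(H)\in\Phi G$ form a basis of $A(G)$, and the functions
$\phi(G/H)/|W_G(H)|$ form a basis of $C(\Phi G,\Z)$ (see
\cite[Section 5.8]{tDbook} or \cite[V.2]{LMS}). Thus
$$\mathrm{coker}(\phi)\cong\bigoplus_{(H)\in\Phi G}\Z/|W_G(H)|.$$
By Lemma \ref{lem:pi0} (ii), this vanishes $p$-locally exactly when
$p\notin\varpi(G)$. The idempotents of $A(G)\otimes \Q=C(\Phi G,\Q)$ are
the characteristic functions of clopen sets, and they span
$C(\Phi G,\Z)$. Corollary \ref{cor:burnside} therefore follows from
Theorem \ref{thm:primes}.

\section{Finite models}
\label{sec:models}
Approximation by finite subgroups is a familiar device. The point to
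watch here is that an automorphism should not become inner in the
process.

\begin{prop}
\label{prop:model}
Let $L$ be a compact Lie group and $H$ a normal subgroup of finite
index. There is a finite subgroup $F$ of $L$ so that, writing
$K=F\cap H$,
$$FH=L\quad\mbox{ and }\quad C_F(K)\subseteq H\cdot C_L(H).$$
\end{prop}

\begin{proof}
Choose a maximal torus $S$ of $H_e=L_e$ and a set $\Delta$ of simple
roots. Let $B$ be the subgroup of $L$ preserving $S$ and $\Delta$, and
put $B'=B\cap H$. Maximal tori are conjugate and the Weyl group of $H_e$
is simply transitive on chambers, so
$$L=H_eB,\quad H=H_eB'\quad\mbox{ and }\quad B\cap H_e=S.$$

Write $S[m]$ for the $m$-torsion in $S$. The class of the extension $B$
in $H^2(B/S;S)$ is killed by $m=|B/S|$, so it comes from
$H^2(B/S;S[m])$. Hence there is a finite subgroup $F_0$ with $F_0S=B$.
The finite groups $F_j=F_0\cdot S[j!]$ increase with $j$, and the union
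of the groups $F_j\cap H=(F_0\cap H)\cdot S[j!]$ is dense in $B'$. The
centralizers $C_L(F_j\cap H)$ form a decreasing sequence of compact Lie
groups with intersection $C_L(B')$, so they are eventually equal to
$C_L(B')$. We take $F=F_j$ for such a $j$. Certainly $FH=L$.

Now suppose $x\in F$ centralizes $K$, and therefore $B'$. Since $x$
centralizes $S$, it acts on the root space of each $\alpha\in\Delta$ as
a scalar $e^{i\theta_\alpha}$ with $0\leq\theta_\alpha<2\pi$. Since $x$
commutes with $B'$, the number $\theta_\alpha$ is constant on
$B'$-orbits in $\Delta$. Viewing roots as real linear forms on the Lie
algebra $\mathfrak{s}$ of $S$, there is a unique
$u\in\mathfrak{s}\cap[\fh,\fh]$ with $\alpha(u)=\theta_\alpha$ for all
$\alpha\in\Delta$. By uniqueness $u$ is fixed by $B'$, so $s=\exp(u)$
centralizes $B'$.

The element $s^{-1}x$ acts trivially on $\mathfrak{s}$, on the simple
root spaces and on their complex conjugates. These generate
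$\fh\otimes\C$, so $s^{-1}x$ centralizes $H_e$. It also centralizes
$B'$, and hence all of $H$. Thus $x\in S\cdot C_L(H)$.
\end{proof}

\part{The primes dividing the order}

\section{Coprime automorphisms}
\label{sec:coprime}
The primes dividing $|W|$ lie in $\varpi(G)$, since $W=W_G(T)$. We show
in this section that there is only one other source of primes.

\begin{defn}
A prime $p$ is {\em active} in $G$ if some $p$-element of $G$ normalizes
a $p'$-subgroup of $G$ without centralizing it.
\end{defn}

\subsection{Tori}
We use the theorem of Borel and Serre \cite{BS} that a finite nilpotent
subgroup of a compact Lie group normalizes a maximal torus.

\begin{lemma}
\label{lem:tori}
Suppose $p$ does not divide $|W|$.
\begin{enumerate}
\item[(i)] Every finite $p$-subgroup of $G$ lies in a maximal torus.
\item[(ii)] A $p$-element that normalizes a torus centralizes it.
\item[(iii)] Every $p$-element $y$ lies in a torus centralized by $C_G(y)$.
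\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the subgroup normalizes some maximal torus $T$ and has trivial
image in $N_G(T)/T$.

For (ii), let $S$ be the torus and choose $T\supseteq S$. Conjugacy of
maximal tori in $C_G(S)$ gives $N_G(S)=C_G(S)\cdot(N_G(S)\cap N_G(T))$,
so $N_G(S)/C_G(S)$ is a subquotient of $W$.

For (iii), we may suppose $y\in T$. Let $W_y$ be its stabilizer in $W$,
and let $S$ be the image of the endomorphism
$t\mapsto\prod_{w\in W_y}w(t)$ of $T$. This is a torus fixed pointwise
by $W_y$. It contains $y^{|W_y|}$, and hence $y$. If $\alpha$ is a root
with $\alpha(y)=1$, the reflection in $\alpha$ lies in $W_y$. It
therefore fixes the connected group $S$, so $\alpha$ is trivial on $S$.
This shows that $S$ centralizes $C_G(y)_e$. Finally,
$$C_G(y)=C_G(y)_e\cdot(C_G(y)\cap N_G(T)),$$
and the second factor acts on $T$ through $W_y$.
\end{proof}

\subsection{Central elements}
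The $Z_p^*$ theorem is due to Glauberman \cite{Gl} for $p=2$. For odd
$p$ it is a consequence of the classification of finite simple groups;
see \cite{GR}.

\begin{thm}
\label{thm:Zstar}
Let $P$ be a Sylow $p$-subgroup of a finite group $F$. If $y\in P$ has
order $p$ and is conjugate in $F$ to no other element of $P$, then the
image of $y$ in $F/O_{p'}(F)$ is central.
\end{thm}

We need the following familiar consequence.

\begin{lemma}
\label{lem:central}
Let $F$ be a finite group with an abelian Sylow $p$-subgroup $P$, and
let $K$ be a normal subgroup of index $p$. Then some
$x\in P\setminus K$ has central image in $F/O_{p'}(F)$.
\end{lemma}

\begin{proof}
The group $N=N_F(P)$ acts on $P$ through a $p'$-group, so
$P=C_P(N)\times[P,N]$. Since $[P,N]\subseteq K$, we may choose
$x\in C_P(N)$ outside $K$.

We show by induction on $|F|$ that, in any finite group with abelian
Sylow $p$-subgroup $P$, each $x\in C_P(N)$ is central modulo
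$O_{p'}(F)$. The hypothesis passes to quotients, so we may suppose
$O_{p'}(F)=1$ and $x\neq 1$. Let $y$ be a power of $x$ of order $p$.
Since $P$ is abelian, elements of $P$ that are conjugate in $F$ are
conjugate in $N$. Theorem \ref{thm:Zstar} therefore shows $y$ is
central. A central extension of a $p'$-group by $\langle y\rangle$ is a
direct product, so $O_{p'}(F/\langle y\rangle)=1$, and by induction $x$
is central modulo $\langle y\rangle$. Now $f\mapsto[f,x]$ is a
homomorphism $F\to\langle y\rangle$. It is trivial on the Sylow subgroup
$P$, and hence trivial.
\end{proof}

\subsection{The criterion}

\begin{prop}
\label{prop:criterion}
A prime lies in $\varpi(G)$ if and only if it divides $|W|$ or is active
in $G$.
\end{prop}

\begin{proof}
Suppose a $p$-element acts non-trivially on a $p'$-subgroup $Q$. Inner
automorphisms of $Q$ have order prime to $p$, so the element has
non-trivial image in $\Out(Q)$, and $p$ divides $w_G(Q)$ by Lemma
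\ref{lem:pi0} (iii). This gives one implication.

For the other, suppose $p\in\varpi(G)$ neither divides $|W|$ nor is
active. By Lemma \ref{lem:pi0} (ii), $p$ divides the order of a finite
Weyl group $W_G(H)$. Choose $L\subseteq N_G(H)$ containing $H$ with index
$p$, and let $K\subseteq F$ be given by Proposition \ref{prop:model}.
Then $K$ is normal of index $p$ in $F$, and the Sylow $p$-subgroups of
$F$ are abelian by Lemma \ref{lem:tori} (i).

Take $x$ as in Lemma \ref{lem:central}. Since $p$ is not active, $x$
centralizes $O_{p'}(F)$. The normal subgroup
$\langle x\rangle\times O_{p'}(F)$ of $F$ has $\langle x\rangle$ as a
characteristic subgroup, so
$$[F,x]\subseteq\langle x\rangle\cap O_{p'}(F)=1.$$
Thus $x\in C_F(K)\subseteq H\cdot C_L(H)$. As $x\notin H$, the compact
Lie group $C_L(H)$ maps onto $L/H$. Elements of finite order are dense
in it, so it contains a $p$-element $y$ outside $H$.

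By Lemma \ref{lem:tori} (iii), $y$ lies in a torus centralized by
$C_G(y)$, and in particular by $H$. Hence $y\in C_G(H)_e$. Since
$W_G(H)$ is finite this gives $y\in H$, a contradiction.
\end{proof}

\section{Active primes}
\label{sec:active}

\subsection{Minimal actions}
Suppose $x$ is a $p$-element, and $Q$ is minimal among the
$p'$-subgroups that $x$ normalizes but does not centralize. We then call
$(Q,x)$ a {\em minimal pair}. Since $Q$ is generated by $x$-invariant
Sylow subgroups, it is a $q$-group for some prime $q\neq p$. The
Hall--Higman reduction \cite[Section 5.3]{Go} shows that
\begin{itemize}
\item $x$ acts irreducibly and non-trivially on the Frattini quotient of
$Q$, so that $Q=[Q,x]$
\item the Frattini subgroup of $Q$ is centralized by both $Q$ and $x$.
\end{itemize}

\begin{lemma}
\label{lem:local}
Let $\mathfrak{k}$ be a semisimple subalgebra of the Lie algebra of $G$.
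If $p$ is active in some compact connected group with Lie algebra
$\mathfrak{k}$, it is active in $G$.
\end{lemma}

\begin{proof}
Take a minimal pair $(Q,x)$ in the given group, and let $\tilde K$ be
the universal cover. The inverse image of $Q$ in $\tilde K$ is finite
and nilpotent. Its Sylow $q$-subgroup maps onto $Q$, and is normalized
by a $p$-element lifting $x$. Hence $p$ is active in $\tilde K$.

Now take a minimal pair $(Q',x')$ in $\tilde K$. The map $\tilde K\to G$
has central kernel. If $x'$ centralized the image of $Q'$, then
$Q'=[Q',x']$ would be central in $\tilde K$, which is absurd.
\end{proof}

\subsection{Constructions}

\begin{lemma}
\label{lem:constructions}
\begin{enumerate}
\item[(i)] Each odd prime $p$ is active in $SO(p)$.
\item[(ii)] Each Fermat prime $p$ is active in $Sp((p-1)/2)$.
\item[(iii)] The primes $7$, $13$ and $31$ are active in $G_2$, $F_4$
and $E_8$ respectively.
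\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let a cyclic permutation matrix act on the diagonal subgroup.

For (ii), write $p=2^k+1$ and let $Q$ be the extraspecial group
$2^{1+2k}_-$. Its unique faithful irreducible representation is
quaternionic of complex dimension $2^k$, so $Q\subseteq Sp(2^{k-1})$
with centralizer $\{\pm1\}$. By uniqueness of the representation, every
automorphism of $Q$ is induced by its normalizer, which is finite. The
order of $\Out(Q)=O^-_{2k}(\F_2)$ is divisible by $2^k+1$.

For (iii), the three groups contain elementary abelian subgroups of
order $q^3$, for $q=2,3,5$ respectively, whose normalizers are finite
and induce $SL_3(\F_q)$ on them \cite{Al,CLSS}. The order of
$SL_3(\F_q)$ is divisible by $q^2+q+1$.
\end{proof}

\subsection{The Coxeter number}
A simple Lie algebra of rank $r$ has dimension $r(h+1)$, where $h$ is
the Coxeter number. The values are as follows.
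$$\begin{array}{c|cccccccc}
&A_r&B_r,\,C_r&D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
h+1&r+2&2r+1&2r-1&7&13&13&19&31
\end{array}$$

\begin{prop}
\label{prop:minimal}
Suppose $p$ is active in $G$ and does not divide $|W|$. Then some closed
subsystem of the root system of $G$ has an irreducible component $\Psi$
so that
\begin{enumerate}
\item[(i)] $p=h(\Psi)+1$
\item[(ii)] if $\Psi$ is of type $A$ or $C$ then $p$ is a Fermat prime
\item[(iii)] $\Psi$ is not of type $E_7$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $\dim G$. Take a minimal pair $(Q,x)$. Since
$p$ does not divide $|\pi_0(G)|$, we have $x\in G_e$ and
$Q=[Q,x]\subseteq G_e$. As $Q=[Q,x]$ is not central in $G_e$, the
element $x$ acts non-trivially on the image of $Q$ in some simple factor
of the adjoint group of $G_e$. We may replace $G$ by this factor and
choose a minimal pair $(Q,x)$ there.

Suppose some $z\neq1$ commutes with both $Q$ and $x$. Then $C_G(z)$ has
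smaller dimension than $G$ and contains a maximal torus. Its roots form
a closed subsystem, the Weyl group of its maximal torus is a subgroup of
$W$, and $p$ is active in it. The result then follows by induction, so
we suppose there is no such $z$. We show that the root system of $G$
itself will serve as $\Psi$.

The Frattini subgroup of $Q$ is now trivial, so $Q$ is elementary
abelian. Moreover $C_G(Q)$ is finite. Otherwise the Borel--Serre
theorem, applied to $C_G(Q)\langle x\rangle$, would give a non-trivial
torus in $C_G(Q)$ normalized by $x$. By Lemma \ref{lem:tori} (ii) this
torus would be centralized by $x$, and would provide an element $z$. In
particular, $Q$ lies in no torus.

(i) Decompose $\fg\otimes\C$ into eigenspaces for the characters of $Q$.
The trivial character does not occur, because $C_G(Q)$ is finite. Since
$Q=[Q,x]$, no other character is fixed by $x$. Thus $x$ permutes the
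eigenspaces in orbits of length divisible by $p$, and $p$ divides
$\dim\fg=r(h+1)$. Every prime at most $r$ divides $|W|$, so $p>r$ and $p$
divides $h+1$. In the exceptional types $h+1$ is prime. In the classical
types $h+1\leq 2r+1<2p$. In either case $p=h+1$.

(ii) If $G=PU(n)$, finiteness of $C_G(Q)$ means that $\C^n$ is an
irreducible projective representation of $Q$. Hence $n$ is a power of
$q$. Since $n+1=p$ is an odd prime, $q=2$.

If $G=Sp(r)/\{\pm1\}$, let $\tilde Q$ be the inverse image of $Q$ in
$Sp(r)$. Abelian subgroups of $Sp(r)$ lie in tori, so the commutator
pairing $Q\times Q\to\{\pm1\}$ is non-trivial and $q=2$. Its radical is
$x$-invariant and therefore trivial, so $\tilde Q$ is extraspecial. Thus
$\C^{2r}$ is a sum of $m$ copies of the faithful irreducible
representation of $\tilde Q$, whose dimension is a power of 2. The
centralizer of $\tilde Q$ in $Sp(r)$ is $O(m)$ or $Sp(m/2)$. It is
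finite, so $m=1$, and $p=2r+1$ is a Fermat prime.

(iii) Suppose $G$ is the adjoint group of type $E_7$, so that $p=19$.
Its torsion primes are 2 and 3, and for any other prime $q$ every
elementary abelian $q$-subgroup lies in a torus \cite{St}. Hence $q$ is
2 or 3. Since $x$ fixes no non-trivial character of $Q$, we have
$|Q|\equiv1$ mod 19. Both 2 and 3 are primitive roots mod 19, so
$|Q|\geq q^{18}$. On the other hand $Q$ normalizes a maximal torus, and
$|W|=2^{10}\cdot3^4\cdot5\cdot7$, so $|Q|\leq q^{7+10}$. This is a
contradiction.
\end{proof}

\subsection{Assembly}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
By Proposition \ref{prop:criterion}, we must show that the listed primes
are those which divide $|W|$ or are active.

Each listed prime either divides $|W|$ or is active by Lemmas
\ref{lem:local} and \ref{lem:constructions}. Here we use the inclusions
within each classical series, the inclusion
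$\mathfrak{sp}(m)\subseteq\mathfrak{su}(2m)$, and the inclusions
$$\mathfrak{so}(9)\subseteq\mathfrak{f}_4\subseteq\mathfrak{e}_6
\subseteq\mathfrak{e}_7\subseteq\mathfrak{e}_8,\qquad
\mathfrak{so}(12)\subseteq\mathfrak{e}_7.$$

Conversely, all primes dividing $|W|$ are listed. Suppose $p$ is active
and does not divide $|W|$. Take $\Psi$ as in Proposition
\ref{prop:minimal}, and consider the simple ideal in whose root system
it lies.

For $\mathfrak{su}(n)$, the system $\Psi$ is of type $A$, so $p$ is a
Fermat prime and $p\leq n+1$. For $\mathfrak{sp}(n)$ it is of type $A$
or $C$, so $p$ is a Fermat prime and $p\leq2n+1$. For
$\mathfrak{so}(n)$ it is of type $A$ or $D$, or of type $B$ if $n$ is
odd. Its rank is at most $n/2$, so $p\leq n$.

For $\fg_2$, the system $\Psi$ is $A_1$, $A_2$ or $G_2$, so $p=7$. For
$\mathfrak{f}_4$ it has rank at most 4, so $p\leq9$ or $p=13$. For
$\mathfrak{e}_r$ it is simply laced of rank at most $r$ and is not
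$E_7$. Hence $p\leq13$, except that $p=31$ is possible when $r=8$.
Finally, $p=11$ would require $\Psi=D_6$. This does not occur in $E_6$,
since $2^9$ divides the order of the Weyl group of $D_6$ but not that of
$E_6$.
\end{proof}

\part{The best constant for unitary groups}

\section{Numerical inequalities}
\label{sec:numbers}

\subsection{Primitive groups}
An irreducible linear group is {\em primitive} if it does not permute
the summands of any non-trivial direct sum decomposition. We use the
same word for its image in the projective group. Put $J(1)=1$, and put
$J(e)=(e+1)!$ for $e\geq2$ except as follows.
$$\begin{array}{c|r||c|r||c|r}
e&J(e)&e&J(e)&e&J(e)\\ \hline
2&60&5&25920&8&348364800\\
3&360&6&6531840&9&4199040\\
4&25920&7&1451520&12&448345497600
\end{array}$$

\begin{thm}[Collins \cite{CollinsPrim}]
\label{thm:collins}
A finite primitive subgroup of $PGL_e(\C)$ has order at most $J(e)$.
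\end{thm}

\subsection{The function $b$}

\begin{lemma}
\label{lem:numbers}
The function $b$ is non-decreasing, and
\begin{enumerate}
\item[(i)] $b(i)\,b(j)\leq b(i+j)$
\item[(ii)] $b(d)^m\,m!\leq b(dm)$ for $d\geq 1$
\item[(iii)] $l\,2^lJ(e)\leq b(el)$ for $l\geq2$, unless $(e,l)=(1,2)$
\item[(iv)] $8^a\,a!\leq2\,b(2a)$
\item[(v)] $b(e)\,J(f)\leq b(ef)$ for $e\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is visible from the table. The ratio $\rho(n)=b(n)/n!$ is 1
except in the following cases.
$$\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&12\\ \hline
\rho(n)&3&4&30&6&6&24/7&36&4&12/5&360/77
\end{array}$$

(i) By monotonicity we may suppose $2\leq i\leq j$. It is enough that
$\rho(i)\rho(j)\leq\binom{i+j}{i}$. This holds if $j\geq9$, since then
$\rho(j)<5$, whilst the binomial coefficient is at least 55 for $i=2$ and
at least 220 for $i\geq3$. For $j\leq8$ it fails only at the pairs
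$$(2,2),\ (2,3),\ (2,4),\ (2,8),\ (3,4),\ (4,4),\ (4,5),\ (4,8).$$
For these, $b(i)b(j)$ is
$$36,\ 144,\ 4320,\ 8709120,\ 17280,\ 518400,\ 518400,\ 1045094400$$
respectively, and in each case this is at most $b(i+j)$.

(ii) We may suppose $d,m\geq2$. Put $P(d,m)=(dm)!/((d!)^mm!)$. It is
enough that $\rho(d)^m\leq P(d,m)$. Since
$$\frac{P(d,m+1)}{P(d,m)}=\binom{dm+d-1}{d-1}\geq\binom{2d-1}{d-1}
\geq\rho(d),$$
this inequality passes from $m$ to $m+1$. It holds for $m=2$ and
$d\geq5$, because $P(d,2)\geq126$ and $P(8,2)=6435$. It also holds at
$(d,m)=(2,4),(3,3),(4,4)$, where $P(d,m)$ is $105$, $280$, $2627625$.
The remaining pairs are $(2,2),(2,3),(3,2),(4,2),(4,3)$. For these,
$b(d)^mm!$ is $72$, $1296$, $1152$, $1036800$, $2239488000$, and in each
case this is at most $b(dm)$.

(iii) For $e=1$ and $l=3,4,5$, the left side is $24$, $64$, $160$, and
$l\,2^l\leq l!$ for $l\geq6$. Now let $e\geq2$, and first take $l=2$. For
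$e=2,3,4,5$, the number $8J(e)$ is $480$, $2880$, $207360$, $207360$,
which is at most $b(2e)$. For $e\geq6$ we have
$J(e)\leq1296\,(e+1)!$ and $(2e)!/(e+1)!\geq12!/7!>8\cdot1296$.
Increasing $l$ by one multiplies the left side by at most 3, and by (i)
it multiplies the right side by at least $b(e)\geq6$.

(iv) For $a\leq4$ the left side is $1$, $8$, $128$, $3072$, $98304$. The
inequality $8^aa!\leq2\,(2a)!$ holds at $a=5$, and passes from $a$ to
$a+1$ thereafter.

(v) We may suppose $f\geq2$. By (i) and (iii),
$$b(ef)\geq b(2f)\,b((e-2)f)\geq8J(f)\,b(2e-4).$$
Finally $8\,b(2e-4)\geq b(e)$, directly for $e=2,3$ and by monotonicity
for $e\geq4$.
\end{proof}

\section{Central sections}
\label{sec:sections}
Throughout this section $Z$ denotes the circle of scalars in the unitary
group under discussion. The main step is the following.

\begin{prop}
\label{prop:section}
Suppose $Z\subseteq\Gamma\subseteq U(d)$ with $\Gamma/Z$ finite, and let
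$K$ be an irreducible subgroup of $\Gamma$. If $Z\subseteq M\subseteq X$
are normal subgroups of $\Gamma$ with $[K,X]\subseteq M$, then
$$|X/M|\leq b(d).$$
\end{prop}

\subsection{Three estimates}
We begin with three elementary facts, which we do not claim as new.

\begin{lemma}
\label{lem:fixed}
Let $\sigma$ be an automorphism of a finite group $Y$. Suppose
$Y_2\subseteq Y_1$ are $\sigma$-invariant subgroups, with $Y_2$ normal in
$Y_1$ and $\sigma$ trivial on $Y_1/Y_2$. Then $|Y_1/Y_2|\leq|Y^\sigma|$.
\end{lemma}

\begin{proof}
The function $y\mapsto y^{-1}\sigma(y)$ maps $Y_1$ to $Y_2$, and its
non-empty fibres are cosets of $Y_1^\sigma$.
\end{proof}

\begin{lemma}
\label{lem:minkowski}
Suppose a finite group acts by automorphisms on a torus of dimension
$r$, fixing no non-zero vector in the Lie algebra. Then it fixes at most
$2^r$ points of the torus.
\end{lemma}

\begin{proof}
Write the torus as $\R^r/\Lambda$. The fixed subgroup is finite, so it
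is $\Lambda'/\Lambda$ for a lattice $\Lambda'$. Choose an invariant inner
product and let
$$\Omega=\{v\in\R^r : |v|<|v-\lambda|
\mbox{ for all non-zero }\lambda\in\Lambda\}.$$
This set is convex, symmetric and invariant. It maps injectively to the
torus, and its volume is the covolume of $\Lambda$. If
$|\Lambda'/\Lambda|>2^r$, Minkowski's convex body theorem gives a
non-zero $v\in\Omega\cap\Lambda'$. All the images of $v$ under the group
lie in $\Omega$ and are congruent to $v$ mod $\Lambda$. Thus $v$ is
fixed, contrary to the hypothesis.
\end{proof}

\begin{lemma}
\label{lem:schur}
Let $A$ be a finite irreducible subgroup of $PU(d)$. Then $|A|\geq d^2$.
The centralizer of $A$ in $PU(d)$ has order at most $d^2$, and embeds in
$\Hom(A,Z)$.
\end{lemma}

\begin{proof}
Lifts of the elements of $A$ span $\End(\C^d)$, which gives the first
statement. A lift of an element of the centralizer is an eigenvector for
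the conjugation action of $A$ on $\End(\C^d)$. Taking its eigencharacter
defines a homomorphism to $\Hom(A,Z)$, which is injective by Schur's
lemma. Eigenvectors for distinct characters are linearly independent.
\end{proof}

\subsection{The imprimitive case}

\begin{lemma}
Proposition \ref{prop:section} holds if $\Gamma$ is imprimitive.
\end{lemma}

\begin{proof}
Choose a decomposition $\C^d=U_1\oplus\cdots\oplus U_t$ permuted by
$\Gamma$, with $t\geq2$ as large as possible. Since $K$ is irreducible it
is transitive on the summands, which therefore have a common dimension
$e$. By maximality of $t$, the stabilizer of $U_i$ in $\Gamma$ has
primitive image $\Gamma_i$ in $PGL(U_i)$, so $|\Gamma_i|\leq J(e)$.

The average number of summands fixed by an element of $K$ is 1, so some
$\sigma\in K$ fixes none of them. Suppose $\sigma$ has $a_l$ cycles of
length $l$ on the summands, so that $t=\sum_{l\geq2}la_l$.

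Let $B$ be the kernel of $\Gamma\to\Sigma_t$. Let $D$ be the torus of
operators which are scalars of modulus 1 on each $U_i$, so that
$\Gamma\cap D$ is the kernel of $B\to\prod_i\Gamma_i$. The series
$\Gamma\cap D\subseteq B\subseteq\Gamma$ divides $X/M$ into three layers,
and $K$ acts trivially on each.

The top layer is the quotient of the images of $X$ and $M$ in
$\Sigma_t$. By Lemma \ref{lem:fixed} its order is at most that of the
centralizer of $\sigma$ in $\Sigma_t$, namely $\prod_ll^{a_l}a_l!$.

The middle layer is the quotient of the images of $X\cap B$ and
$M\cap B$ in $Y=\prod_i\Gamma_i$. Conjugation by $\sigma$ is an
automorphism of $Y$ permuting the factors, and a fixed element is
determined by one coordinate from each cycle. By Lemma \ref{lem:fixed}
this layer has order at most $\prod_lJ(e)^{a_l}$.

The bottom layer $(X\cap D)/(M\cap D)$ consists of $K$-fixed points of
the torus $D/(M\cap D)$. Since $Z$ has finite index in $M\cap D$, the Lie
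algebra of this torus is $\R^t/\R$. It has no non-zero fixed vectors,
because $K$ is transitive. By Lemma \ref{lem:minkowski} this layer has
order at most $2^{t-1}$.

Multiplying the three estimates, we find
$$|X/M|\leq\frac12\prod_{l\geq2}\bigl(l\,2^lJ(e)\bigr)^{a_l}\,a_l!.$$
By Lemma \ref{lem:numbers} (iii) and (ii), the $l$th factor is at most
$b(ela_l)$ unless $(e,l)=(1,2)$. In that case it is at most
$2\,b(2a_2)$ by (iv), and the extra 2 cancels the initial $1/2$. Part (i)
now gives $|X/M|\leq b(et)=b(d)$.
\end{proof}

\subsection{The primitive case}

\begin{lemma}
Proposition \ref{prop:section} holds if $\Gamma$ is primitive.
\end{lemma}

\begin{proof}
If $M=Z$, then $X/Z$ centralizes the image of $K$ in $PU(d)$, so
$|X/M|\leq d^2\leq b(d)$ by Lemma \ref{lem:schur}. Otherwise choose
$Z\subseteq R\subseteq M$ so that $\Rb=R/Z$ is a minimal normal subgroup
of $\Gamma/Z$. We show that $|\Gamma/R|\leq b(d)$.

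By primitivity $\C^d$ is isotypical as a representation of $R$. Write
$\C^d=U\otimes U'$, where $R$ acts irreducibly on $U$ and trivially on
$U'$. Put $e=\dim U$ and $f=\dim U'$, noting that $e\geq2$ since $R$ is
not scalar. As $\Gamma$ normalizes $\End(U)\otimes1$, the group
$\Gamma/Z$ embeds in the product of its images
$$\Gamma'\subseteq PU(e)\quad\mbox{ and }\quad\Gamma''\subseteq PU(f).$$
Both are primitive, since an invariant decomposition of either tensor
factor would give one of $\C^d$. Thus
$|\Gamma/R|\leq|\Gamma'/\Rb|\cdot J(f)$. By Lemma \ref{lem:numbers} (v),
it suffices to show
$$|\Gamma'/\Rb|\leq b(e).$$
Since $\Rb$ is irreducible in $PU(e)$, its order is at least $e^2$. If
$J(e)=(e+1)!$ this gives $|\Gamma'/\Rb|\leq(e+1)!/e^2\leq e!$. We may
therefore suppose $e\leq9$ or $e=12$.

Suppose first that $\Rb$ is an elementary abelian $q$-group. By Lemma
\ref{lem:schur} it has order $e^2$ and is its own centralizer. Write
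$e=q^k$. Commutators in $R$ define a non-degenerate alternating form on
$\Rb$, which $\Gamma'$ preserves. Hence $\Gamma'/\Rb$ embeds in
$Sp_{2k}(\F_q)$. For $e=2,3,4,5,7,8,9$ this group has order
$$6,\ 24,\ 720,\ 120,\ 336,\ 1451520,\ 51840,$$
and in each case this is at most $b(e)$.

Otherwise $\Rb=S^k$ for a non-abelian simple group $S$, so that
$|\Rb|\geq60^k$. For $e\leq5$ we have $J(e)\leq60\,b(e)$, and we are
done. For $e=6,7,8,9,12$ the tables show that
$$J(e)\leq3600\,b(e)\leq b(e)^2.$$
This deals with $k\geq2$. If $k=1$, Lemma \ref{lem:schur} shows that $S$
has trivial centralizer, so $\Gamma'$ embeds in $\Aut(S)$. Since $S$ is
generated by two elements \cite{AG}, we have $|\Gamma'|\leq|S|^2$. Hence
$|\Gamma'/S|^2\leq|\Gamma'|\leq J(e)\leq b(e)^2$.
\end{proof}

This completes the proof of Proposition \ref{prop:section}.

\subsection{Assembly}

\begin{thm}
\label{thm:upper}
Every subgroup $H$ of $U(n)$ has $w_{U(n)}(H)\leq b(n)$. Moreover, there
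is a finite subgroup $K$ with $w_{U(n)}(H)\leq w_{U(n)}(K)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pi0} (ii) we may suppose $H$ has finite Weyl group, so
that it contains its (connected) centralizer. Apply Proposition
\ref{prop:model} with $L=N_{U(n)}(H)$. We obtain finite groups
$K\subseteq F$ with $F/K\cong W_{U(n)}(H)$ and
$C_F(K)\subseteq F\cap H=K$. Thus $F/K$ embeds in $\Out(K)_\chi$, and the
second statement follows from Lemma \ref{lem:out}.

It remains to bound $|\Out(K)_\chi|$ for $K$ finite. The sum of the
distinct irreducible constituents of $\chi$ is still faithful, and it is
fixed by $\Out(K)_\chi$. Since $b$ is non-decreasing, we may suppose that
$$\C^n=V_1\oplus\cdots\oplus V_m,$$
where the $V_i$ are distinct irreducible representations of $K$. Let
$m_d$ be the number that have dimension $d$.

Write $N=N_{U(n)}(K)$. The centralizer $C$ of $K$ consists of the unitary
operators which are scalar on each $V_i$. The group $N/C$ is finite, and
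$\Out(K)_\chi=N/K^+$ where $K^+=KC$. Now $N$ permutes the $V_i$,
preserving dimensions. The kernel $N_1$ of this action contains $K^+$ and
has index at most $\prod_dm_d!$.

Let $N_i$ be the subgroup of $N_1$ acting trivially on
$V_1,\ldots,V_{i-1}$. Let
$$M_i\subseteq X_i\subseteq\Gamma_i\subseteq U(V_i)$$
be the images of $K^+\cap N_i$, $N_i$ and $N_1$ respectively. The kernel
of $N_i\to X_i$ is $N_{i+1}$, and $N_{m+1}=1$, so
$$|N_1/K^+|=\prod_i|X_i/M_i|.$$
The groups $M_i$ and $X_i$ are normal in $\Gamma_i$, and $\Gamma_i$ is
finite modulo scalars. Since $C\subseteq K^+$, the group $M_i$ contains
the scalars. The image of $K$ in $\Gamma_i$ is irreducible, and its
commutator with $X_i$ lies in $M_i$ because
$[K,N_i]\subseteq K\cap N_i$. Proposition \ref{prop:section} therefore
gives $|X_i/M_i|\leq b(\dim V_i)$. By Lemma \ref{lem:numbers} (ii) and
(i),
\[
|N/K^+|\leq\prod_db(d)^{m_d}\,m_d!\leq\prod_db(dm_d)\leq b(n).\qedhere
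\]
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Subgroups attaining the bound}
The maximal torus of $U(n)$ has Weyl group $\Sigma_n$, so the bound is
attained whenever $b(n)=n!$. The other cases are built from Heisenberg
groups.

For a prime $q$, let $E(q^k)\subseteq U(q^k)$ be the group of operators
on the complex functions on $\F_q^k$ generated by the unit scalars, the
translations, and multiplication by characters. It is irreducible, and
it is a central extension of $\F_q^{2k}$ by the circle with
non-degenerate commutator pairing. Such an extension is determined by
its pairing, so every element of $Sp_{2k}(\F_q)$ lifts to an
automorphism fixing the scalars. This automorphism preserves the
character, which vanishes off the scalars. By Lemma \ref{lem:out}, the
Weyl groups of $E(2)$, $E(3)$, $E(4)$ and $E(8)$ have orders at least
$$6,\quad24,\quad720\quad\mbox{ and }\quad1451520.$$

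A block diagonal product of such groups and copies of $U(1)$ contains
its centralizer. Its Weyl group is therefore finite, and contains the
product of the Weyl groups of the factors, extended by the permutations
of equal factors. This gives the remaining cases.
$$\begin{array}{c|l|l}
n&H&b(n)\\ \hline
5&E(4)\times U(1)&720\\
6&E(4)\times E(2)&720\cdot6\\
7&E(4)\times E(3)&720\cdot24\\
9&E(8)\times U(1)&1451520\\
10&E(8)\times E(2)&1451520\cdot6\\
12&E(4)\times E(4)\times E(4)&720^3\cdot3!
\end{array}$$
Together with Theorem \ref{thm:upper} and Lemma \ref{lem:out}, this
completes the proof of Theorem \ref{thm:bound}.

\subsection{Size and divisibility}
For large $n$ the order of a finite Weyl group in $U(n)$ is at most
$n!$, but it need not divide $n!$. For instance, 17 divides the order of
the Weyl group of $E(16)$. Small primes can also occur to a higher power
than they do in $n!$.

\begin{example}
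\label{eg:power}
Let $n=pm$. Let $H\subseteq U(p)^m$ be generated by the diagonal copy of
$E(p)$ and the centre of $U(p)^m$. Its Weyl group in $U(n)$ is finite.
The group $H$ is normalized by $E(p)^m$, by the diagonal copy of the
normalizer of $E(p)$, and by $\Sigma_m$. Hence $w_{U(n)}(H)$ is divisible
by
$$p^{2m-2}\cdot|SL_2(\F_p)|\cdot m!.$$
The exponent of $p$ in this number exceeds its exponent in $n!$ by $m-1$.
\end{example}

\subsection{Groups with the same Weyl group}
By Corollary \ref{cor:burnside}, the set $\varpi(G)$ depends only on the
abstract ring $A(G)$. It is not determined by the action of $W$ on the
Lie algebra of $T$. This action is the same for $SO(7)$ and $Sp(3)$,
whereas
$$\varpi(SO(7))=\{2,3,5,7\}\quad\mbox{ and }\quad
\varpi(Sp(3))=\{2,3,5\}.$$
The two Burnside rings are therefore not isomorphic. Every rational
idempotent for $Sp(3)$ is defined at the prime 7, but some rational
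idempotent for $SO(7)$ is not.

\end{document}
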